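\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, times, tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Circle}{\sphere^{1}}
\newcommand{\Mxi}{(M,\xi)}
\newcommand{\unknot}{\Gamma_{U}}
\newcommand{\Leg}{\Lambda}
\newcommand{\Unstable}{\mathcal{U}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\Rhat}{\widehat{\R}^{2n+1}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Stabilized divisors and loose meridians}
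\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avdek proved that a contact manifold of $\dim \geq 5$ is overtwisted exactly when its standard contact unknot is stabilized, and that stabilizing a divisor changes neither its intrinsic contact structure nor its formal class. We give a short proof, in which two explicit changes of coordinates take the place of fiber sums and their Weinstein cobordisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Mxi$ be a closed, connected contact manifold of $\dim = 2n+1 \geq 5$. Contact structures are cooriented, and contact embeddings respect coorientations. A \emph{divisor} is a contact submanifold $\Gamma$ of codimension two, and $\xi \cap T\Gamma$ is its \emph{intrinsic contact structure}. Divisors in $M$ are closed. The basic example is the \emph{standard contact unknot}
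\begin{equation*}
\unknot = \{ t = 0,\ |x|^{2} + |y|^{2} = 1\}
\end{equation*}
in a Darboux chart defined near the closed unit ball of $\R_{t} \times \R^{n}_{x} \times \R^{n}_{y}$, with contact form $dt + \beta_{std} = dt + x\cdot dy - y \cdot dx$.

Overtwistedness is meant in the sense of Borman, Eliashberg, and Murphy \cite{BEM}. We detect it by a criterion of Casals, Murphy, and Presas.

\begin{thm}[{\cite[Theorem 1.1]{CMP}}]\label{Thm:CMP}
A contact manifold of $\dim \geq 5$ is overtwisted iff its standard Legendrian unknot is loose.
\end{thm}

\subsection{Stabilized unknots and overtwistedness}

Avdek \cite{Avdek} introduced a stabilization operation for divisors, which we recall in \S \ref{Sec:Handles}. Our goal is a simpler proof of his main theorem.

\begin{thm}[{\cite[Theorem 1.3]{Avdek}}]\label{Thm:Main}
Let $\Mxi$ have $\dim \geq 5$.
\be
\item $\Mxi$ is overtwisted if and only if $\unknot$ is stabilized.
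\item A divisor of $\Mxi$ and any of its stabilizations have isomorphic intrinsic contact structures and are formally contact isotopic.
\ee
\end{thm}

The hard part is that a stabilized $\unknot$ forces overtwistedness. We deduce it from two statements about complements of divisors.

\subsection{Completed complements}

A \emph{standard neighborhood} of a divisor $\Gamma$ is an identification of a neighborhood with the product of $\Gamma$ and a small disk, under which
\begin{equation*}
\xi = \ker(\alpha_{\Gamma} + \rho\, d\theta), \quad \rho = r^{2}/2 \in [0, \delta).
\end{equation*}
Here $\alpha_{\Gamma}$ is a contact form on $\Gamma$ and $(r, \theta)$ are polar coordinates. Call the neighborhood \emph{Seifert} if $\{\theta = 0\}$ is a collar in a compact oriented hypersurface bounded by $\Gamma$. The form $\alpha_{\Gamma} + \rho\, d\theta$ is contact for $\rho \leq 0$ as well, so we obtain a contact manifold
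\begin{equation*}
\Mhat = (M \setminus \Gamma) \cup \left(\Gamma \times \Circle_{\theta} \times (-\infty, \delta)_{\rho}\right),
\end{equation*}
the \emph{completed complement} of $\Gamma$. Let $\pi: \Mhat \to M$ be the map which is the identity on $M \setminus \Gamma$ and projects $\{\rho \leq 0\}$ to $\Gamma$. For integers $k \geq 1$, put $\Mhat_{k} = \Mhat \setminus \{\rho \leq -k\}$.

\begin{thm}\label{Thm:Loose}
Let $\Gamma$ be a stabilized divisor with a standard neighborhood, assumed Seifert if $n = 2$. Then for large $k$ there is a standard Legendrian unknot in $\Mhat_{k}$ which is loose.
\end{thm}

\begin{thm}\label{Thm:Embed}
The unknot $\unknot$ has a Seifert standard neighborhood for which every $\Mhat_{k}$ admits a contact embedding into $M$.
\end{thm}

Here is the idea behind Theorem \ref{Thm:Loose}. A stabilized divisor contains a thin tube around a loose Legendrian disk $\Unstable$. A computation shows that a Legendrian meridian of $\Unstable$ becomes loose in $\Mhat$. Its connected sum with an oppositely oriented meridian is still loose, and has linking number zero with $\Unstable$. Since $\Unstable$ is loose, it can then be pulled away from this sum, which is therefore a standard unknot in $M \setminus \Gamma$.

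\subsection{Outline of the article}

The results we quote are stated in \S \ref{Sec:Background}, along with two standard lemmas. In \S \ref{Sec:Handles} we recall stabilization and prove Theorem \ref{Thm:Main}(2). The meridian is studied in \S \ref{Sec:Meridian}, and the remaining proofs are in \S \ref{Sec:Proofs}.

\subsection{A remark on methods and earlier work}

The only earlier proof of Theorem \ref{Thm:Main} known to us is that of \cite{Avdek}. It takes the fiber sum of $M$ along two unknots and exhibits it as the concave end of a Weinstein cobordism, whose Liouville form, Lyapunov function, and unstable manifolds are worked out in \cite[\S 5]{Avdek}. The surgery criterion of \cite{CMP} then applies, and a second cobordism leads back to $M$. The shorter branched cover argument mentioned in \cite[\S 1.4]{Avdek} shows only that $M \# M$ is overtwisted. We keep Avdek's plan of modifying $M$ along $\Gamma$ in a way which is harmless for the unknot, but need neither fiber sums nor these cobordisms. We also do without the $h$-principle of Cardona and Presas \cite{CP}, which \cite{Avdek} uses for the converse.

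Several ingredients are borrowed. The region $\{\rho \geq 0\}$ of $\Mhat$ is the blow-up of Massot, Niederkr\"{u}ger, and Wendl \cite{MNW}. In $\dim = 3$, continuing past $\rho = 0$ is the first step of inadmissible transverse surgery, cf. \cite{Conway}. Theorem \ref{Thm:Embed} rests on the twist map of Eliashberg, Kim, and Polterovich \cite{EKP}. Finding a loose chart by spinning a zigzag is the method of \cite{MNPS}. Our proof of Theorem \ref{Thm:Main}(2) follows the same idea as \cite[\S 3.6]{Avdek} and \cite[Lemma 3.4]{CasalsEtnyre}.

\section{Prerequisites}\label{Sec:Background}

Gray stability, the standard neighborhood theorems, and contact isotopy extension are used without comment.

\subsection{Loose Legendrians}

A \emph{standard Legendrian unknot} is a sphere which, within some Darboux ball, is Legendrian isotopic to the one whose front is a round flying saucer. A \emph{cusp chart} for a Legendrian is a Darboux ball in which its front consists of two sheets meeting along a cusp edge. \emph{Legendrian stabilization} \cite{EES} pushes the lower sheet through the upper one over a tubular neighborhood of a circle.

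A \emph{zigzag} is a Legendrian line in $(\R^{3}, dz + p\, dq)$ along which $q$ runs from $-\infty$ to $\infty$, and whose $(q, z)$ front has exactly two cusps and no double points. A large ball $B^{3}$ meets it in a stabilized arc $\lambda$. Let $Z$ be a closed $(n-1)$-manifold and $N_{Z} \subset T^{\ast}Z$ a neighborhood of the zero section. A \emph{loose chart} for a connected Legendrian $\Leg$ is an open set $V$ with
\begin{equation*}
(V, V \cap \Leg) \simeq (B^{3} \times N_{Z}, \lambda \times Z),
\end{equation*}
where the contact form is the sum of $dz + p\, dq$ and the canonical form of $T^{\ast}Z$. If there is one, $\Leg$ is \emph{loose} \cite[\S 2.1]{CMP}.

A \emph{formal Legendrian isotopy} between two Legendrian embeddings is a smooth isotopy $\phi_{T}$ joining them, covered by monomorphisms $\Phi_{S, T}$, $S, T \in [0, 1]$. We require that $\Phi_{S, T} = T\phi_{T}$ when $S = 0$ or $T \in \{0, 1\}$, and that $\Phi_{1, T}$ has Lagrangian image in $\xi$. By homotopy lifting, a smooth isotopy underlies a formal one if it is homotopic, with fixed ends, to a Legendrian isotopy.

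\begin{thm}\label{Thm:Murphy}
The following hold for connected, properly embedded Legendrians in a connected, possibly open, contact manifold of $\dim \geq 5$.
\be
\item A stabilization has a loose chart inside the cusp chart. It is joined to the original Legendrian by a formal Legendrian isotopy supported in the cusp chart.
\item Two loose Legendrians joined by a compactly supported formal Legendrian isotopy are joined by a compactly supported Legendrian isotopy.
\item A Legendrian with overtwisted complement is loose.
\ee
\end{thm}

The first two items are due to Murphy \cite{Murphy}. For these formulations see \cite[\S 2.4]{CE} and \cite[Proposition 2.1]{Caps}. The third combines \cite[Theorem 1.1]{MNPS} with \cite[Theorem 1.1]{CMP}.

\subsection{Connected sums with unknots}

\begin{lemma}\label{Lemma:Sum}
Let $\mu$ be an oriented Legendrian sphere in the standard $\R^{2n+1}$, $n \geq 2$, and let $\mu'$ be an oriented standard unknot in a Darboux ball disjoint from $\mu$. Let $O$ be a connected open set which meets $\mu$ and contains $\mu'$. Then $\mu$ is Legendrian isotopic to an oriented connected sum $\mu \# \mu'$ formed inside $O$.
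\end{lemma}

\begin{proof}
In a cusp chart for $\mu$ contained in $O$, place a small flying saucer $\mu''$ opposite the cusp edge, and join the two cusp edges by a horizontal segment $\gamma$. Joining the fronts by a neck along $\gamma$, as thin as we like, gives a Legendrian $\mu \# \mu''$. Retracting the saucer and the neck is a Legendrian isotopy from $\mu \# \mu''$ to $\mu$.

Darboux balls in a connected manifold are contact isotopic, so a contact isotopy fixed near $\mu$ takes $\mu''$ to $\mu'$. Either orientation can be achieved, since a path in $U(n)$ from the identity to a real reflection reverses the saucer. The complement of $\mu \cup \mu'$ is simply connected, so within it the image of $\gamma$ is smoothly isotopic into $O$, relative to its ends. Arcs are subcritical, so Gromov's $h$-principle \cite[\S 12.4]{EM} provides a $C^{0}$-close isotropic isotopy relative to the ends. Altogether, a contact isotopy fixed near $\mu$ takes $\mu''$ to $\mu'$ and $\gamma$ into $O$. Apply it to $\mu \# \mu''$ with a sufficiently thin neck.
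\end{proof}

\subsection{Extension of germs}

\begin{lemma}\label{Lemma:Germ}
Let $N \subset M$ be a point or a divisor, $G \subset N$ a compact domain, and $\phi$ a contact embedding of a neighborhood of $G$ into $M$ which fixes the points of $N$. For a divisor, assume that the induced automorphism of the symplectic normal bundle over $G$ is homotopic to the identity. Then $\phi$ agrees near $G$ with a contactomorphism of $M$ fixing $N$ pointwise.
\end{lemma}

\begin{proof}
Along $N$, join $\Id$ to $T\phi$ through automorphisms which fix $TN$ and preserve $\xi$ with its coorientation and conformal symplectic structure. For a divisor this is the hypothesis, and for a point the group of such automorphisms is connected. Realize this path as the derivative of a smooth isotopy of germs $\phi_{T}$ from $\Id$ to $\phi$, fixing $N$.

If $\xi = \ker \alpha$, the forms $(1 - S)\alpha + S\phi_{T}^{\ast}\alpha$ are contact near $G$ and have kernel $\xi$ along $N$. Apply Gray's argument in $S$. Its vector field vanishes along $N$, and vanishes identically for $T = 0, 1$. So it corrects $\phi_{T}$ to a contact isotopy of germs which has the same ends and fixes $N$. The Hamiltonian of this isotopy is zero on $N$, so $N$ stays fixed when we cut the Hamiltonian off.
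\end{proof}

\subsection{Formal contact isotopies}

A \emph{formal contact embedding} of a contact manifold into $\Mxi$ is a smooth embedding together with a homotopy of its derivative, through monomorphisms, to one which maps the contact structure conformally symplectically into $\xi$. In codimension two, the image is a \emph{formal contact submanifold}: a submanifold with a homotopy of its tangent planes to planes on which $\alpha \wedge d\alpha^{n-1} \neq 0$. A path of such objects is a \emph{formal contact isotopy}.

\section{Ambient handles and stabilization}\label{Sec:Handles}

\subsection{Definitions}

The definitions here are those of \cite[\S 3]{Avdek}. On $\R^{n}_{x} \times \R^{n}_{y}$ take the Liouville form and Liouville field
\begin{equation*}
\beta = \tfrac{3}{2}\, x \cdot dy + \tfrac{1}{2}\, y \cdot dx, \quad X = \tfrac{3}{2}\, x \cdot \partial_{x} - \tfrac{1}{2}\, y \cdot \partial_{y}.
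\end{equation*}
A \emph{handle} $H$ is a compact neighborhood of $0$ which meets each flow line of $X$ in a connected set. It is bounded by two hypersurfaces $\partial^{\pm}H$, transverse to $X$ and tangent to each other to infinite order along their common boundary. The flow enters through $\partial^{-}H$ and exits through $\partial^{+}H$. The \emph{unstable disk} $\Unstable = H \cap \{y = 0\}$ is taken to be round. The shape of $H$ is otherwise irrelevant for us.

An \emph{ambient handle} is a contact embedding $e$ of $([-\delta, \delta]_{t} \times H, dt + \beta)$ into $M$. We identify $H$ with $e(\{0\} \times H)$. If a divisor $\Gamma^{+}$ satisfies $\Gamma^{+} \cap H = \partial^{+}H$, then
\begin{equation}\label{Eq:AntiSurgery}
\Gamma = (\Gamma^{+} \setminus \partial^{+}H) \cup \partial^{-}H
\end{equation}
is again a divisor, the \emph{anti-surgery} of $\Gamma^{+}$ along $H$.

\begin{defn}
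A divisor $\Gamma$ is \emph{stabilized} if it can be written as in Equation \eqref{Eq:AntiSurgery} with $\Unstable$ the result of a Legendrian stabilization in a cusp chart disjoint from $\Gamma^{+}$.
\end{defn}

\begin{defn}
Write a divisor $\Gamma$ as in Equation \eqref{Eq:AntiSurgery} and stabilize $\Unstable$ in a cusp chart disjoint from $\Gamma^{+}$. Let $e'$ be an ambient handle which restricts to the stabilized embedding on $\Unstable$ and differs from $e$ only within the chart. The anti-surgery $\Gamma'$ of $\Gamma^{+}$ along $e'$ is a \emph{stabilization of $\Gamma$}.
\end{defn}

\subsection{Thinning a handle}

Push $\partial^{-}H$ forward along $X$, keeping it fixed near its boundary and stopping each point short of $\partial^{+}H$. This gives a smaller handle, a \emph{thinning} of $H$. Hypersurfaces transverse to $X$ are contact, so $\Gamma$ moves through divisors. The motion is therefore induced by a contact isotopy of $M$, which can be supported in any neighborhood of $H$.

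\begin{lemma}\label{Lemma:Thin}
Each of the following can be achieved by thinning.
\be
\item $H$ lies in a given neighborhood of $\Unstable \cup \partial^{+}H$.
\item $H \cap Q = Q \cap \{|y| \leq \epsilon\}$, for a given box $Q = \{|x| \leq r, |y| \leq r'\}$ in the interior of the original handle and a given $\epsilon \in (0, r')$.
\ee
\end{lemma}

\begin{proof}
Every point of $H \setminus \Unstable$ lies on a unique flow line starting on $\partial^{-}H$. So a thinning can remove any compact subset of $H \setminus (\Unstable \cup \partial^{+}H)$, giving (1). For (2), note that $|x|$ grows and $|y|$ decays along the flow. Stop a flow line at $|y| = \epsilon$ if it gets there inside $Q$, and stop every other line which meets $Q$ after it has left $Q$. A partition of unity provides a smooth stopping time with these properties.
\end{proof}

\subsection{Basic properties of stabilization}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(2)]
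The map $e' \circ e^{-1}$ and the identity near $\Gamma^{+}$ fit together into a contact embedding $\psi$ of a neighborhood of $\Gamma^{+} \cup H$, with $\psi(\Gamma) = \Gamma'$. So the intrinsic contact structures are isomorphic. By thinning both handles in the same way, we can put $\Gamma$ in any neighborhood of $\Gamma^{+} \cup \Unstable$. It thus suffices to show that $\psi$ is formally contact isotopic to the inclusion on some such neighborhood.

Theorem \ref{Thm:Murphy}(1) gives a formal Legendrian isotopy $(\phi_{T}, \Phi_{S, T})$ from the inclusion of $\Unstable$ to $\psi|_{\Unstable}$, supported away from $\Gamma^{+}$. We extend $\Phi_{S, T}$ to fiberwise isomorphisms $\Psi_{S, T}: TM|_{\Unstable} \to TM$ with $\Psi_{S, 0} = \Id$, $\Psi_{S, 1} = T\psi$, and $\Psi_{S, T} = \Id$ near $\partial \Unstable$. First choose $\Psi_{1, T}$ to preserve $\xi$ with its coorientation and conformal symplectic structure. This is possible because such extensions of a Lagrangian monomorphism form a contractible space. Then obtain the other $\Psi_{S, T}$ by homotopy lifting, as restriction of isomorphisms to $T\Unstable$ is a fibration.

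By the tubular neighborhood theorem, $\phi_{T}$ extends to an isotopy $\psi_{T}$ of a neighborhood of $\Gamma^{+} \cup \Unstable$ from the inclusion to $\psi$, stationary near $\Gamma^{+}$, with $T\psi_{T} = \Psi_{0, T}$ along $\Unstable$. A tubular neighborhood deformation retracts to $\Unstable$, so the $\Psi_{S, T}$ extend over it with the same properties. Then $(\psi_{T}, \Psi_{S, T})$ is the required formal contact isotopy.
\end{proof}

\begin{rmk}
The conclusion is the same if $e'(\Unstable)$ is the stabilized disk only as a set. The argument for intrinsic structures is unchanged. For the formal class, put $\tau = t + \frac{3}{2} x\cdot y$, so that $dt + \beta = d\tau - y \cdot dx$ is the contact form of $J^{1}\Unstable$. Now $e'$ differs from an embedding as above by the lift $D$ to $J^{1}\Unstable$ of a diffeomorphism supported in $\Int \Unstable$, and we must compare $\Gamma$ with $D(\Gamma)$. By Lemma \ref{Lemma:Thin}(2), over this support both have the form $\{\tau = f(x) \cdot y,\ |y|_{g} = \epsilon\}$ for a vector field $f$ and a metric $g$. Interpolating $f$ and $g$ gives cooriented hypersurfaces in the symplectic manifolds $\{\tau = f \cdot y\}$. Each becomes a formal contact submanifold when its oriented characteristic direction is turned linearly to $\partial_{\tau}$. At the two ends of the interpolation, and where it is constant, $\alpha \wedge d\alpha^{n-1}$ stays nonzero during the turning, so there we recover the genuine structure up to homotopy.
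\end{rmk}

\section{The meridian of a handle}\label{Sec:Meridian}

This section takes place in $\R^{2n+1}$ with the contact form $\alpha = dt + \beta$. We write
\begin{equation*}
H_{0} = \{t = 0,\ |y| \leq 1\}, \quad \Gamma_{0} = \{t = 0,\ |y| = 1\}, \quad \Unstable_{0} = \{t = 0,\ y = 0\}.
\end{equation*}
The \emph{dilations} $(t, x, y) \mapsto (c^{2}t, cx, cy)$ are contactomorphisms. By Lemma \ref{Lemma:Thin}(2), this is what a thin handle looks like when it is magnified about its center.

\subsection{Coordinates around $\Gamma_{0}$}

Put $w = t + \frac{1}{2} x \cdot y$, so that $\alpha = dw + x \cdot dy$. On $\{y \neq 0\}$ define
\begin{equation*}
s = |y|^{2}, \quad u = y/|y|, \quad v = |y|^{3}\left(x - (x \cdot u)u\right), \quad z = sw - \tfrac{1}{2}(s-1)t.
\end{equation*}
Then $(z, u, v; s, t)$ identifies $\{y \neq 0\}$ with the product of $J^{1}\sphere^{n-1}$ and the half-plane $\{s > 0\}$. The divisor $\Gamma_{0}$ is the fiber over $(s, t) = (1, 0)$. Write $(s - 1) + it = \sqrt{2\rho}\, e^{i\theta}$, so that $\rho\, d\theta = \frac{1}{2}((s-1)dt - t\, ds)$. We compute
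\begin{equation}\label{Eq:Coordinates}
\begin{aligned}
s\alpha &= s\, dw + \tfrac{1}{2}(x \cdot y)\, ds + v \cdot du\\
&= d(sw) - t\, ds + v \cdot du\\
&= dz + v \cdot du + \rho\, d\theta.
\end{aligned}
\end{equation}
This gives a standard neighborhood of $\Gamma_{0}$, and so a completed complement $\Rhat$.

The region $\{s > 1\}$ is $\{|\theta| < \pi/2,\ \rho > 0\}$. Hence $\Rhat$ contains the open set $E = \{|\theta| < \pi/2,\ \rho \in \R\}$. With $q = \tan \theta$ and $p = \rho \cos^{2}\theta$ we have $\rho\, d\theta = p\, dq$, so
\begin{equation}\label{Eq:E}
E \simeq \left(\R^{3}_{z, q, p} \times T^{\ast}\sphere^{n-1},\ dz + p\, dq + v \cdot du\right).
\end{equation}
The original region $\{s > 1\}$ is the half $\{p > 0\}$, on which $q = t/(s-1)$ and $p = (s-1)^{2}/2$. The completion supplies the other half.

\subsection{The meridian is loose}

Consider the Legendrian sphere
\begin{equation*}
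\mu = \left\{ w = a^{3},\ x = \tfrac{3}{5}ay\ :\ |y|^{2} + 5a^{2} = 5 \right\}.
\end{equation*}
Its $(y, w)$ front is the flying saucer $w = \pm(1 - |y|^{2}/5)^{3/2}$, so it is a standard unknot. The front surrounds the origin, whose preimage is $\Unstable_{0}$. So $\mu$ has linking number $\pm 1$ with $\Unstable_{0}$.

\begin{lemma}\label{Lemma:Meridian}
The sphere $\mu$ is disjoint from $H_{0}$ and has a loose chart $V \subset \Rhat$ with compact closure in $E$.
\end{lemma}

\begin{figure}[h]
\begin{tikzpicture}
\draw[gray] (0,-1.3) -- (0,1.3);
\draw[gray, dashed] (0.8,-1.3) -- (0.8,1.3);
\draw[red, very thick] (0,0) -- (0.8,0);
\fill (0.8,0) circle (2pt);
\draw[blue, thick, domain=-1:1, samples=100] plot ({4*(1-(\x)*(\x))}, {2.5*(\x)*(\x)*(\x) - 1.5*(\x)});
\begin{scope}[xshift=7.5cm]
\draw[blue, thick, domain=-0.835:0.835, samples=200] plot ({4*(5*(\x)*(\x)*(\x) - 3*(\x))/(8 - 10*(\x)*(\x))}, {3*(\x) - 3.75*(\x)*(\x)*(\x) + 1.25*(\x)*(\x)*(\x)*(\x)*(\x)});
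\end{scope}
\end{tikzpicture}
\caption{Left: the images of $\mu$ (blue), $H_{0}$ (red), and $\Gamma_{0}$ (dot) in the $(s, t)$ half-plane. Right: the $(q, z)$ front of the part of $\mu$ beyond the dashed line $s = 1$.}
\label{Fig:Meridian}
\end{figure}

\begin{proof}
Along $\mu$ we have $v = 0$, $s = 5(1 - a^{2})$, and $t = (5a^{3} - 3a)/2$. So $t = 0$ only where $s = 2$ or $s = 5$, and $\mu$ misses $H_{0}$.

Under Equation \eqref{Eq:E}, $\mu \cap E$ is the product of the zero section with the Legendrian line
\begin{equation*}
q = \frac{5a^{3} - 3a}{2(4 - 5a^{2})}, \quad p = \frac{(4 - 5a^{2})^{2}}{2}, \quad z = \frac{5a^{5} - 15a^{3} + 12a}{4}, \qquad 5a^{2} < 4.
\end{equation*}
It remains to check that this line is a zigzag, as Figure \ref{Fig:Meridian} suggests. The function $q$ runs from $-\infty$ to $\infty$, and
\begin{equation*}
\frac{dq}{da} = \frac{-b^{2} + 9b - 12}{2(4 - b)^{2}}, \quad b = 5a^{2}.
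\end{equation*}
The numerator has exactly one root in $[0, 4)$, the simple root $(9 - \sqrt{33})/2$. So the front has exactly two cusps, at some $a = \pm a_{0}$. They divide it into three graphs $z_{1}(q), z_{2}(q), z_{3}(q)$, in order of increasing $a$. The first two meet at the right cusp and the last two at the left cusp. As $p$ decreases with $|a|$, the slope $dz/dq = -p$ is smaller on the middle graph than on the other two. Integrating from the cusps gives $z_{1} < z_{2} < z_{3}$ between them. So the front has no double points.
\end{proof}

\subsection{Cancelling the linking number}

\begin{lemma}\label{Lemma:Unlink}
There is a Legendrian sphere $\Leg \subset \R^{2n+1} \setminus H_{0}$ such that
\be
\item $\Leg$ is a standard unknot in a closed Darboux ball $B \subset \R^{2n+1}$,
\item $V$ is a loose chart for $\Leg$ in $\Rhat$, and
\item a compactly supported formal Legendrian isotopy in $\R^{2n+1} \setminus \Leg$ takes $\Unstable_{0}$ to a Legendrian $\Unstable_{1}$ disjoint from $B$.
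\ee
\end{lemma}

\begin{proof}
Let $P$ be a closed round ball about $0$ containing $\mu$ and $\pi(V)$, and let $O$ be the complement of $H_{0} \cup (P \cap \{|y| \geq 1\})$. Then $O$ misses $\pi(V)$ and contains the poles $\mu \cap \{y = 0\}$. It is connected, because each point of $O \cap P$ can leave $P$ in one of the directions $\pm\partial_{t}$, and $H_{0}$ does not separate the exterior of $P$.

Near a point of $\Unstable_{0} \setminus \{0\}$, take a small copy of $\mu$ linking $\Unstable_{0}$ once, in a closed Darboux ball which misses $0$. A large dilation moves this ball off $P$ and turns the copy into a standard unknot $\mu'$ disjoint from $H_{0}$. Orient $\mu$ and $\mu'$ to have opposite linking numbers with $\Unstable_{0}$, and let $\Leg = \mu \# \mu'$ be given by Lemma \ref{Lemma:Sum}. It is Legendrian isotopic to $\mu$ and equals $\mu$ outside $O$. So it misses $H_{0}$ and satisfies (1) and (2).

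For (3), let $\ell$ be a compactly supported Legendrian isotopy from $\Unstable_{0}$ to some $\Unstable_{1}$ disjoint from $B$, obtained by cutting off a translation in $t$. We will deform $\ell$, with fixed ends, to a compactly supported smooth isotopy avoiding $\Leg$. That isotopy then underlies a formal Legendrian one.

The unknot $\Leg$ bounds a smooth $(n+1)$-disk $\Delta \subset B$, whose intersection number with $\Unstable_{0}$ is zero. The complements of $\Leg$ and of $\Delta$ are simply connected. So for all $n \geq 2$, the Whitney trick \cite[Theorem 6.6]{Milnor} gives a compactly supported isotopy $\omega$ in $\R^{2n+1} \setminus \Leg$ which moves $\Unstable_{0}$ off $\Delta$. Let $\sigma$ be the reverse of $\omega$ followed by $\ell$. Both ends of $\sigma$ miss a neighborhood of $\Delta$ diffeomorphic to a ball. The track of $\sigma$ has dimension $n + 1 < 2n + 1$, so after a perturbation it misses the center of this ball. Pushing radially away from the center deforms $\sigma$, with fixed ends, to an isotopy $\sigma'$ avoiding $\Delta$. Then $\omega$ followed by $\sigma'$ avoids $\Leg$ and is homotopic to $\ell$.
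\end{proof}

\section{Proofs of the main theorems}\label{Sec:Proofs}

\subsection{Completed complements of stabilized divisors}

We prove Theorem \ref{Thm:Loose}. Write $\Gamma$ as in Equation \eqref{Eq:AntiSurgery} with $\Unstable$ stabilized, so that $\Int \Unstable$ has a relatively compact loose chart in $M \setminus \Gamma^{+}$. Compactly supported isotopies of $\Int \Unstable$ extend to contact isotopies of $M \setminus \Gamma^{+}$ preserving $\Unstable$. So we may assume that the closure of this chart misses the center of $\Unstable$.

Choose a box $K = \{|t| \leq R^{2},\ |x|, |y| \leq R\}$ whose interior contains $B$, $\pi(\overline{V})$, and the support of the isotopy in Lemma \ref{Lemma:Unlink}. For small $r$, the box $\{|t| \leq r^{2},\ |x|, |y| \leq r\}$ in the ambient handle misses both $\Gamma^{+}$ and the loose chart of $\Unstable$. Apply Lemma \ref{Lemma:Thin}(2) with $r' = r$ and $\epsilon = r/R$, and identify the two boxes by a dilation. Now $K$ is a subset of $M$, within which $(H, \Gamma, \Unstable)$ agrees with $(H_{0}, \Gamma_{0}, \Unstable_{0})$. In particular $\Leg \subset M \setminus H$.

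\emph{The sphere $\Leg$ is a standard unknot in $M \setminus \Gamma$.} Obtain $\Unstable'$ from $\Unstable$ by substituting $\Unstable_{1}$ for $\Unstable_{0}$ in $K$. In $M \setminus (\Gamma^{+} \cup \Leg)$, the interiors of $\Unstable$ and $\Unstable'$ share a loose chart and are formally isotopic with compact support. By Theorem \ref{Thm:Murphy}(2), there is a contactomorphism $\phi$ of $M$, fixed near $\Gamma^{+} \cup \Leg$, with $\phi(\Unstable') = \Unstable$. So $\Leg$ is a standard unknot in the Darboux ball $\phi(B)$, which misses $\Gamma^{+} \cup \Unstable$. By Lemma \ref{Lemma:Thin}(1), a contactomorphism $\chi$ supported near $H$, and hence fixing $\Leg$, moves $\Gamma$ off $\phi(B)$. Then $\Leg$ is a standard unknot in $\chi^{-1}\phi(B) \subset M \setminus \Gamma$.

\emph{The sphere $\Leg$ is loose in $\Mhat$.} Along $G = \Gamma \cap K$ we have two standard neighborhoods, the given one and that of Equation \eqref{Eq:Coordinates}, and we need to match them. Multiplying $\alpha_{\Gamma}$ and $\rho$ by the same positive function on $\Gamma$ does not change $\Mhat$. So we may assume that $\alpha_{\Gamma} = dz + v \cdot du$ near $G$. The two neighborhoods then differ by a contact germ fixing $\Gamma$, whose normal derivative is a map $G \to \Sp(2) \simeq \Circle$.

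Since $G$ retracts to $\sphere^{n-1}$, this map is null-homotopic when $n > 2$. For $n = 2$ we count intersections, as in \cite[\S 4.2]{Avdek}. The circle $\{t = 0,\ x = 0,\ |y| = c\}$, with $c$ slightly less than $1$, has constant $\theta$ in the coordinates of Equation \eqref{Eq:Coordinates}. So the degree of our map is, up to sign, the intersection number of this circle with the Seifert hypersurface. It vanishes, because the circle bounds the disk $\{t = 0,\ x = 0,\ |y| \leq c\}$ in $M \setminus \Gamma$.

By Lemma \ref{Lemma:Germ}, a contactomorphism of $M$ fixing $\Gamma$ carries the given neighborhood to one which agrees with Equation \eqref{Eq:Coordinates} near $G$. We may define $\Mhat$ using the latter. Then $\pi^{-1}(\Int K)$ is the same in $\Mhat$ as in $\Rhat$, and so $V$ is a loose chart for $\Leg$ in $\Mhat$. Its closure is compact, hence lies in $\Mhat_{k}$ for large $k$. \qed

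\subsection{The completed complement of the unknot}

We prove Theorem \ref{Thm:Embed}, starting with the unit sphere $\Sigma \subset \C_{z_{0}} \times \C^{n}_{\zeta}$ and its contact form $\alpha_{\Sigma} = \Imag(\bar{z}_{0}\, dz_{0} + \bar{\zeta} \cdot d\zeta)$. Put $\infty = (-1, 0)$. The Cayley transform
\begin{equation*}
t = \frac{\Imag z_{0}}{|1 + z_{0}|^{2}}, \quad x + iy = \frac{\zeta}{1 + z_{0}}
\end{equation*}
identifies $\Sigma \setminus \{\infty\}$ with $\R^{2n+1}$ and pulls $dt + \beta_{std}$ back to $|1 + z_{0}|^{-2}\alpha_{\Sigma}$. It takes $\{z_{0} = 0\}$ to $\unknot$, and $\{z_{0} \in [0, 1]\}$ to the flat disk bounded by $\unknot$. Away from the circle $\{\zeta = 0\}$, set
\begin{equation*}
u = \zeta/|\zeta|, \quad \theta = \arg z_{0}, \quad \rho = |z_{0}|^{2}/|\zeta|^{2}.
\end{equation*}
Then $|\zeta|^{-2}\alpha_{\Sigma} = \Imag(\bar{u} \cdot du) + \rho\, d\theta$. This is a Seifert standard neighborhood of $\unknot$, which we use in $M$ as well.

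The twist
\begin{equation*}
F_{k}(u, \theta, \rho) = (e^{-ik\theta}u,\ \theta,\ \rho + k)
\end{equation*}
preserves $\Imag(\bar{u} \cdot du) + \rho\, d\theta$ and maps $\{\rho > -k\}$ diffeomorphically onto $\{\rho > 0\}$. In terms of $\eta = \zeta/|z_{0}|$ it reads
\begin{equation*}
(\eta, \theta) \mapsto \left(\frac{e^{-ik\theta}\eta}{\sqrt{1 + k|\eta|^{2}}},\ \theta\right),
\end{equation*}
which is the map of \cite{EKP}. It therefore extends across $\{\zeta = 0\}$ as a local diffeomorphism fixing that circle pointwise. We have found a contact embedding $F_{k}: \widehat{\Sigma}_{k} \to \Sigma$ which fixes $\infty$.

By Lemma \ref{Lemma:Germ}, we can compose $F_{k}$ with a contactomorphism of $\Sigma$ to make it the identity near $\infty$. In $\R^{2n+1}$ it is then the identity outside some ball. The Darboux chart defining $\unknot \subset M$ extends over any larger ball, because shrinking the chart by a dilation is induced by a contact isotopy of $M$. So our embedding can be transplanted to $M$ and extended by the identity, giving a contact embedding $\Mhat_{k} \to M$. \qed

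\subsection{Proof of Theorem \ref{Thm:Main}(1)}

Suppose that $\unknot$ is stabilized. By Theorem \ref{Thm:Loose}, some $\Mhat_{k}$ contains a loose standard Legendrian unknot. By Theorem \ref{Thm:Embed}, so does $M$. Hence $M$ is overtwisted by Theorem \ref{Thm:CMP}.

Conversely, suppose that $M$ is overtwisted. We use the handle of \cite[\S 3.5]{Avdek}.\footnote{The idea of deducing this direction from looseness of $\Unstable$ is sketched in a commented-out passage of the arXiv source of \cite{Avdek}.} Attach a handle $H$ to a star-shaped ball $W_{0} \subset (\R^{2n}, \beta_{std})$ along the standard Legendrian unknot in $\partial W_{0}$. The completion of $W = W_{0} \cup H$ is exact symplectomorphic to $T^{\ast}\sphere^{n}$. So the contactization $[-1, 1] \times W$ embeds in $J^{1}\sphere^{n}$, and by fiberwise scaling, in any neighborhood of a Legendrian sphere. Embed it in $M$ away from an overtwisted disk. Then $\partial W_{0}$ is a standard contact unknot, and it is the anti-surgery of $\Gamma^{+} = \partial W$ along $H$.

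By Theorem \ref{Thm:Murphy}(3), $\Int \Unstable$ is loose in $M \setminus \Gamma^{+}$. Let $\Unstable'$ be a stabilization of $\Unstable$ in a cusp chart $C$ disjoint from $\Gamma^{+}$. By Theorem \ref{Thm:Murphy}(1) and (2), a compactly supported contactomorphism $\phi$ of $M \setminus \Gamma^{+}$ takes $\Unstable'$ to $\Unstable$. So $\Unstable$ is a stabilization of $\phi(\Unstable)$ in the cusp chart $\phi(C)$, and $\partial W_{0}$ is stabilized. All standard contact unknots in $M$ are contact isotopic, so $\unknot$ is stabilized. \qed

\end{document}
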